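\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}

\title{Thin knots are not finitely generated by the quasi-alternating rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct hyperbolic knots which are thin for integral even Khovanov homology, integral odd Khovanov homology and knot Floer homology, but are not two-fold quasi-alternating. No finite list of additional base cases repairs this failure, even if the recursion may also use connected sum, mutation and concordance. Thinness comes from a new rule: a twist family with additive determinants which is thin for sufficiently many steps is thin forever. The obstruction comes from instantons on a definite orbifold. We deduce that no quasi-alternating recursion with finitely many base cases produces all Khovanov-thin knots in $\RP^3$ either.
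\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Which links have thin Khovanov homology? The usual explanation of thinness is recursive. If $L_0$ and $L_1$ are the two resolutions of a link $L$ at a crossing, both lie on the diagonal prescribed by their signatures, and
\begin{equation}\label{eq:add}
\det L=\det L_0+\det L_1,
\end{equation}
then the same holds for $L$ \cite{MO}. Starting from the unknot, this rule produces the quasi-alternating links of Ozsv\'ath and Szab\'o \cite{OS05}. Greene \cite{Gr} and Greene--Watson \cite{GW} found thin knots that it misses. Scaduto and Stoffregen \cite{SS} then admitted certain marked split links as base cases, obtaining the larger class of \emph{two-fold quasi-alternating} links. In their study of thinness in $\RP^3$, Boyle and Spyropoulos \cite{BS} record that they know of no thin link in $S^3$ outside this class, and they ask what ``quasi-alternating'' should mean in $\RP^3$.

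We show that no recursion of this kind characterizes thinness. Write $M(r_1,r_2,r_3)$ for the Montesinos link with rational tangles $r_1,r_2,r_3$, and set
\[
K_p=M\left(-\frac{3}{3p-1},\ \frac1p,\ \frac{4}{4p-1}\right),\qquad p\ge3 .
\]
This is a knot of determinant $(2p-1)(6p-1)$. For example, $K_3=M(-\frac38,\frac13,\frac4{11})$ has a $14$-crossing diagram and determinant $85$.

We use a demanding notion of thinness and a generous notion of recursion. Call a knot $K$ \emph{homologically thin} if its reduced even and odd Khovanov homologies over $\Z$ are free and lie on the diagonal $j-2i=-\sigma(K)$, and its knot Floer homology over $\F:=\Z/2\Z$ lies on a single diagonal. Let $\Sigma(L)$ denote the branched double cover of $L$.

\begin{definition}\label{def:closure}
Let $\cS$ be a set of links with non-zero determinants. Then $\langle\cS\rangle$ is the smallest set of links which contains $\cS$, the unknot and all split links, and has the following properties.
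\begin{enumerate}
\item If both resolutions of $L$ at a crossing lie in $\langle\cS\rangle$ and (\ref{eq:add}) holds, then $L\in\langle\cS\rangle$. Here determinants may be zero.
\item It is closed under mirror image and connected sum.
\item If $L\in\langle\cS\rangle$, $\det L\ne0$, and $\Sigma(L')$ is smoothly rational homology cobordant to $\Sigma(L)$, then $L'\in\langle\cS\rangle$.
\end{enumerate}
\end{definition}

Forgetting the markings in \cite[Definition 1]{SS} shows that $\langle\emptyset\rangle$ contains every two-fold quasi-alternating link. Rule (3) covers concordance and mutation of knots. Our main result is the following.

\begin{theorem}\label{thm:main}
Each knot $K_p$ is hyperbolic and homologically thin, but is not two-fold quasi-alternating. If $\cS$ is any finite set of links with non-zero determinants, then $\langle\cS\rangle$ contains only finitely many of the knots $K_p$.
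\end{theorem}

The examples outside $\langle\emptyset\rangle$ are not isolated: they fill open sets in the space of Montesinos parameters.

\begin{theorem}\label{thm:open}
Let $p\ge3$ be an integer, and let $x,t,u$ be rational numbers with
\[
\frac1p\le t<x,\qquad \frac1p<u<x,\qquad x\le\frac3{3p-1}.
\]
If $M(-x,t,u)$ is a knot, then it is hyperbolic and homologically thin, and it does not lie in $\langle\emptyset\rangle$. Infinitely many of these knots have prime determinant.
\end{theorem}

Since the skein rule cannot reach these knots, their thinness needs another source. A \emph{twist family} is a sequence of links $L_m$, $m\ge0$, where $L_m$ is obtained by inserting $m$ half-twists of a fixed handedness into two parallel strands of $L_0$. Replacing the twists by a cap and a cup gives a link $L_\infty$. We base all of these links at one of the four ends of the twist region. A link is \emph{$\sigma$-thin} for a given theory and field if its reduced homology lies on the diagonal $j-2i=-\sigma$.

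\begin{theorem}\label{thm:twist}
Fix a field, and fix either even or odd Khovanov homology. Suppose that a twist family satisfies $d:=\det L_0>0$, $\det L_\infty>0$, and $\det L_m=d+m\det L_\infty$ for all $m$. If $L_0,\dots,L_{d+1}$ are $\sigma$-thin, then $L_m$ is $\sigma$-thin for every $m\ge0$.
\end{theorem}

The point is that $L_\infty$ is not assumed to be thin.

Finally, we return to $\RP^3$. A nullhomologous link there has two branched double covers. Call a link with a chosen cover a \emph{covered link}. The choice passes to both resolutions of a crossing, by keeping the cover fixed outside a ball around the crossing. Let $h$ be the order of the first homology of the cover, or $0$ if that group is infinite. Alternating links in $\RP^3$ have Khovanov homology over $\F$ on two adjacent diagonals in each parity of $j$ \cite[Theorem 1.1]{BS}, and we call any link with this property \emph{Khovanov-thin}.

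\begin{corollary}\label{cor:rp3}
Start with finitely many covered links in $\RP^3$ having $h\neq0$, together with all those whose covers contain a non-separating sphere. Close this set under rule (1), with $h$ in place of $\det$. Then infinitely many non-local Khovanov-thin knots lie outside the resulting set, for both choices of cover.
\end{corollary}

\subsection{Relation to earlier work}

The obstructions in \cite{Gr,GW} concern definite fillings of $\Sigma(L)$ with restricted first homology. Ours cannot make such a restriction, because the two-fold recursion creates torsion in the filling. Lecuona--Lisca \cite{LL} showed that the relevant plumbing lattices do not embed in diagonal lattices. Related results appear in Owens--Strle \cite{OwS} and Issa--McCoy \cite{IM}, and in Issa's classification of quasi-alternating Montesinos links \cite{Is}. What we add is that some of these manifolds cover thin knots, and that the obstruction survives the two-fold recursion. To allow arbitrary base cases we use the method of Fintushel--Stern \cite{FS} and Furuta \cite{Fu} (see also Hedden--Kirk \cite{HK}), together with Donaldson's treatment of torsion \cite{Do}.

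Theorem \ref{thm:twist} was suggested by the multicurves of Kotelskiy, Watson and Zibrowius \cite{KWZ1,KWZ2}. Over $\F$, these curves are linear, and the rank of one closure of a tangle bounds the denominators of their slopes. We argue directly with the cube of resolutions, which lets us treat all fields and the odd theory.

\subsection*{Speculations}

We do not obtain a classification of thin links. However, Theorem \ref{thm:twist} is itself a recursive rule, and with its help every $K_p$ is generated from the unknot.

\begin{question}
Is every link which is $\sigma$-thin over $\F$ generated by the rules of \cite{SS} together with a marked version of Theorem \ref{thm:twist}?
\end{question}

\subsection*{Article outline}

\begin{itemize}
\item In \S\ref{s:background}, we fix conventions for Khovanov complexes and Montesinos links.
\item In \S\ref{s:twist}, we prove Theorem \ref{thm:twist} and construct the thin examples.
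\item In \S\ref{s:definite}, we turn membership in $\langle\cS\rangle$ into the existence of definite $4$-manifolds, and we prove Theorem \ref{thm:open}.
\item In \S\ref{s:instantons}, we give the instanton obstruction and prove Theorem \ref{thm:main} and Corollary \ref{cor:rp3}.
\end{itemize}

\section{Background}\label{s:background}

\subsection{Even and odd Khovanov complexes}

Fix a field $k$ and a based diagram $D$. In each complete resolution, give every circle $O$ a variable $X_O$.

In the reduced even theory, the resolution is assigned the polynomial algebra on these variables, modulo their squares and the variable of the based circle. A merge identifies two variables, and a split into $O$ and $O'$ multiplies by $X_O+X_{O'}$.

In the reduced odd theory \cite{ORS}, the resolution is assigned the exterior algebra on the span of the differences $X_O-X_{O'}$. A merge identifies two variables, and a split is exterior multiplication by $X_O-X_{O'}$, in an order fixed by an arrow at the crossing.

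In both theories, the edges of the cube carry signs whose product around each square is prescribed. In the odd theory this product depends only on the \emph{type} of the square, that is, on the configuration formed by its two arrows and the circles they meet. Over a field, mirroring dualizes the homology; for the odd theory see \cite{PL}.

We put the homology of the unknot in bidegree $(0,0)$ and grade the complex $C(D)$ of a link $L$ by
\[
\delta=i-\tfrac12\bigl(j+\sigma(L)\bigr).
\]
This grading does not depend on the orientation of $L$, and the differential raises it by one. Superscripts on homology groups always refer to $\delta$. Thus $L$ is $\sigma$-thin when its homology lies in degree $0$, and the dimension is then $\det L$.

\begin{lemma}[{\cite[\S2]{MO}, \cite[\S5]{ORS}}]\label{lem:MO}
Let $D_0$ and $D_1$ be the $0$- and $1$-resolutions of $D$ at a crossing. If their determinants are positive and satisfy (\ref{eq:add}), then the maps in
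\[
0\to C(D_1)\to C(D)\to C(D_0)\to0
\]
preserve $\delta$. In particular, if both resolutions are $\sigma$-thin, then so is $D$.
\end{lemma}

Call a based link \emph{universally thin} if it is $\sigma$-thin for both theories over every field. By Lemma \ref{lem:MO}, quasi-alternating links are universally thin for every basepoint. This includes all two-bridge links of non-zero determinant.

\begin{lemma}\label{lem:universal}
A universally thin knot is homologically thin.
\end{lemma}

\begin{proof}
Torsion in the integral homology would give classes in two adjacent $\delta$-gradings over some prime field. So the integral homologies are free, and they lie in degree $0$. Knot Floer homology is thin by Nahm's spectral sequence \cite[Theorems 1.1 and 1.2]{Na}, which runs from the reduced Khovanov homology of the mirror to $\widehat{HFK}$ over $\F$ and respects relative $\delta$-gradings.
\end{proof}

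\subsection{Montesinos links}\label{ss:mont}

The link $M(r_1,r_2,r_3)$ is the numerator closure of the sum of the rational tangles with fractions $r_1,r_2,r_3$. We always base it at the northwest end of the third tangle. It is a two-bridge link if some $r_i$ is an integer. If $a_i>0$ is the denominator of $r_i$, then
\begin{equation}\label{eq:det}
\det M(r_1,r_2,r_3)=a_1a_2a_3\,|r_1+r_2+r_3|.
\end{equation}
Reduced fractions $b/a$ and $b'/a'$ are \emph{Farey neighbors} if $|ab'-a'b|=1$.

\begin{lemma}\label{lem:farey}
Fix two of the $r_i$, and let the third range over an interval whose endpoints are Farey neighbors. Suppose that at both endpoints $r_1+r_2+r_3>0$ and the link is universally thin. Then the link is universally thin at every rational point of the interval.
\end{lemma}

\begin{proof}
The tangle of the mediant $(b+b')/(a+a')$ has a crossing whose resolutions are the tangles $b/a$ and $b'/a'$. The determinants add by (\ref{eq:det}), so Lemma \ref{lem:MO} applies. Every rational point of the interval is reached by taking mediants repeatedly.
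\end{proof}

The next lemma is the thinness consequence of a known criterion for being quasi-alternating \cite{CO,QCQ}.

\begin{lemma}\label{lem:QA}
If $x,t,u\in(0,1)$ are rational and $\max(t,u)>x$, then $M(-x,t,u)$ is universally thin.
\end{lemma}

\begin{proof}
Fix the larger of $t$ and $u$, and let the other range over $[0,1]$. At the endpoints we have two-bridge links with $r_1+r_2+r_3>0$. Apply Lemma \ref{lem:farey}.
\end{proof}

Our obstructions apply in the opposite range,
\begin{equation}\label{eq:range}
0<t,u<x<t+u<1 .
\end{equation}
In this range we put
\[
(s_1,s_2,s_3)=(x,\,1-t,\,1-u),\qquad \varepsilon=t+u-x=2-s_1-s_2-s_3 .
\]
Then $0<\varepsilon<1$, and
\begin{equation}\label{eq:pairs}
s_i+s_j>1\quad\text{for all } i\neq j;\qquad\text{equivalently,}\qquad 1-s_i>\varepsilon\quad\text{for all } i.
\end{equation}
Let $S$ be the $2$-sphere with three cone points, of orders $a_1,a_2,a_3$. Consider the orbifold line bundle over $S$ with local invariants $s_1,s_2,s_3$ and degree $-\varepsilon$, and let $N$ be its disk bundle. Then $Y(x,t,u):=\partial N$ is $\Sigma(M(-x,t,u))$ with one of its two orientations. The orbifold $N$ has three isolated singular points. Resolving them gives a negative definite star-shaped plumbing $P$. Its central weight is $-2$, and its $i$th leg has weights $-b_1,\dots,-b_n$, where $b_j\ge2$ and $1/s_i=b_1-1/(b_2-\cdots-1/b_n)$.

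\section{Thinness in twist families}\label{s:twist}

\subsection{A translation symmetry}

Let $D_m$ be a diagram of $L_m$ in which the twist region is vertical and the basepoint is at its top. Number the crossings of the twist region $c_1,\dots,c_m$ from bottom to top. After mirroring if necessary, the $0$-resolution of $c_j$ keeps the strands vertical, and the $1$-resolution is a cap and a cup.

Write $C_m=C(D_m)$. Any given argument involves only finitely many $m$, so we may choose signs on the largest cube and restrict them to its faces. For $l\le m$, there is then a quotient map $C_m\to C_l$ onto the face where $c_{l+1},\dots,c_m$ are $0$-resolved. Let $R_{l,m}$ be its kernel. It is spanned by the resolutions in which at least one of $c_{l+1},\dots,c_m$ is $1$-resolved.

In particular, $R_{m,m+1}$ is the complex of a diagram of $L_\infty$ with $m$ kinks. Under the hypotheses of Theorem \ref{thm:twist}, Lemma \ref{lem:MO} gives
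\begin{equation}\label{eq:A}
H^*(R_{m,m+1})\cong H^*(L_\infty)\neq0,
\end{equation}
with no shift in $\delta$.

\begin{lemma}\label{lem:shift}
Under the hypotheses of Theorem \ref{thm:twist}, for each $m\geq2$ there is a $\delta$-preserving chain map $\Phi\colon R_{1,m}\to R_{0,m-1}$ which restricts to a quasi-isomorphism $R_{l,m}\to R_{l-1,m-1}$ for every $1\le l<m$.
\end{lemma}

\begin{proof}
In every resolution belonging to $R_{1,m}$, the crossing $c_1$ is a kink. We remove it, keeping track of signs.

Set $\Phi=0$ on resolutions where $c_1$ is $0$-resolved. In a resolution where $c_1$ is $1$-resolved, the twist region contains $r\ge1$ small circles $O_1,\dots,O_r$, numbered from the bottom. Let $O_0$ and $O_{r+1}$ be the circles through the bottom and top ends of the region; they may coincide. Deleting $c_1$ gives a resolution of $D_{m-1}$ belonging to $R_{0,m-1}$. It has small circles $O'_1,\dots,O'_{r-1}$ and the same remaining circles. Put $O_0'=O_0$. Define $\Phi$ on this resolution by the substitution
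\[
X_{O_i}\longmapsto
\begin{cases}
-X_{O'_{i-1}}&\text{in the even theory},\\
\phantom{-}X_{O'_{i-1}}&\text{in the odd theory},
\end{cases}
\qquad 1\le i\le r,
\]
leaving all other variables fixed.

First ignore the edge signs, and let all arrows in the twist region point the same way. The substitution commutes with the edge maps at crossings outside the twist region. An edge at $c_j$ with $j\ge2$ is a split into two consecutive circles, the lower of which is small. In the odd theory, $\Phi$ commutes with this map. In the even theory, $\Phi$ anticommutes with it; here we use that the variable of the top circle is zero.

Next, corresponding squares in the source and target have the same type. If both crossings of the square lie outside the twist region, the two configurations agree. Otherwise, one crossing splits off a small circle, so its arrow is not interleaved with the other arrow. The type then depends only on whether the other edge is a merge or a split. Hence the signs by which $\Phi$ fails to commute with the signed edge maps form a $\{\pm1\}$-valued cocycle on the cubical complex underlying $R_{0,m-1}$. That complex is a union of faces of a cube through a common vertex, so it is contractible. After rescaling $\Phi$ by a sign at each vertex, it therefore commutes with all of these edge maps.

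Finally, the edge map at $c_1$ is multiplication by $X_{O_0}+X_{O_1}$ in the even theory, and by $\pm(X_{O_0}-X_{O_1})$ in the odd theory. It is injective, and its image is exactly the kernel of our surjective substitution. So $\Phi$ is a chain map. It sends $R_{l,m}$ onto $R_{l-1,m-1}$, and the kernel of this restriction is the cone of an isomorphism. Thus each restriction is a quasi-isomorphism.

The map $\Phi$ is homogeneous. Taking $l=m-1$ and using (\ref{eq:A}) shows that its degree is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Consider the short exact sequences
\begin{equation}\label{eq:ses}
0\to R_{m,m+1}\to C_{m+1}\to C_m\to0 .
\end{equation}
Since $L_0$ and $L_1$ are $\sigma$-thin, the case $m=0$ shows that $H^*(L_\infty)$ lies in degrees $0$ and $1$.

Let $I_m$ be the image of $H^0(C_m)$ in $H^0(C_0)$. Then $I_0\supseteq I_1\supseteq\cdots$ and $\dim I_0=d$, so $I_{n+1}=I_n$ for some $0\le n\le d$. This equality says that $H^0(C_n)$ is spanned by the images of $H^0(C_{n+1})$ and $H^0(R_{0,n})$.

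The connecting map $H^0(C_n)\to H^1(R_{n,n+1})$ is onto, because $L_{n+1}$ is $\sigma$-thin. It vanishes on the image of $H^0(C_{n+1})$. So the composite $H^0(R_{0,n})\to H^1(R_{n,n+1})$ is already onto. This composite is the connecting map of
\[
0\to R_{n,n+1}\to R_{0,n+1}\to R_{0,n}\to0 .
\]
Therefore $H^1(R_{n,n+1})\to H^1(R_{0,n+1})$ is zero.

By Lemma \ref{lem:shift}, applied $m-n$ times, the map $H^1(R_{m,m+1})\to H^1(R_{m-n,m+1})$ is zero for every $m\ge n$. Hence so is $H^1(R_{m,m+1})\to H^1(C_{m+1})$. For $m\ge n$, the image of $H^*(R_{m,m+1})$ in $H^*(C_{m+1})$ thus lies in degree $0$. By (\ref{eq:ses}), if $L_m$ is $\sigma$-thin then so is $L_{m+1}$, and the theorem follows by induction.
\end{proof}

\subsection{Thin Montesinos links}

Fix $p\ge3$ and put $x_m=m/(mp-1)$. Then $x_0=0$, while $x_1>x_2>\cdots$ decrease to $1/p$. For $m\ge1$, the number $x_m$ is a Farey neighbor of both $x_{m+1}$ and $1/p$.

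\begin{proposition}\label{prop:thin}
If $x,t\in[1/p,x_3]$ and $u\in(1/p,x_3]$ are rational, then $M(-x,t,u)$ is universally thin.
\end{proposition}

\begin{proof}
We have $x_m=1/(p-1/m)$, so the tangle $x_m$ consists of $m$ horizontal half-twists placed on top of $p$ vertical ones. The links
\[
L_m=M(-x_3,\,1/p,\,x_m),\qquad L_\infty=M(-x_3,\,1/p,\,1/p)
\]
therefore form a twist family, and our basepoint is at an end of the twist region. By (\ref{eq:det}),
\begin{equation}\label{eq:detfamily}
\det L_\infty=p(3p-2),\qquad \det L_m=1+mp(3p-2).
\end{equation}
The two-bridge link $L_0$ has determinant one, so it is the unknot. The links $L_1$ and $L_2$ are universally thin by Lemma \ref{lem:QA}, since $x_1,x_2>x_3$. Theorem \ref{thm:twist} with $d=1$ shows that every $L_m$ is universally thin.

We now apply Lemma \ref{lem:farey} to each parameter in turn. Its positivity hypothesis holds throughout, because $x_3<2/p$.
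\begin{enumerate}
\item The intervals $[x_{m+1},x_m]$ show that $M(-x_3,1/p,u)$ is universally thin for all $u\in(1/p,x_3]$.
\item The link $M(-x_3,x_1,u)$ is universally thin by Lemma \ref{lem:QA}. Hence so is $M(-x_3,t,u)$ for all $t\in[1/p,x_1]$.
\item The link $M(-1/p,t,u)$ is universally thin by Lemma \ref{lem:QA}, as $u>1/p$. Hence so is $M(-x,t,u)$ for all $x\in[1/p,x_3]$.\qedhere
\end{enumerate}
\end{proof}

\section{Skein recursion and definite four-manifolds}\label{s:definite}

All manifolds below are smooth and oriented, and all $4$-manifolds are connected. Let $\cZ$ be a finite set of rational homology spheres. Define $\cD(\cZ)$ to be the class of closed connected $3$-manifolds $Y$ satisfying one of the following conditions.
\begin{itemize}
\item $Y$ contains a non-separating sphere.
\item $Y$ is a rational homology sphere, and each of $Y$ and $-Y$ is a boundary component of a compact $4$-manifold with $b^+=0$ whose other boundary components lie in $\cZ$ up to orientation.
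\end{itemize}
In the second condition, members of $\cZ$ may occur any number of times, and there is no restriction on first homology.

\subsection{The recursion preserves $\cD(\cZ)$}

As before, let $h(Y)$ be the order of $H_1(Y;\Z)$, or $0$ if this group is infinite.

\begin{lemma}\label{lem:triad}
Let $Y_0,Y_1,Y$ be the Dehn fillings of a manifold $V$ with torus boundary along three slopes of pairwise distance one. Suppose that $h(Y)=h(Y_0)+h(Y_1)$. If $Y_0,Y_1\in\cD(\cZ)$, then $Y\in\cD(\cZ)$.
\end{lemma}

\begin{proof}
\textit{Case I: $h(Y_0)$ and $h(Y_1)$ are positive.} Let $\lambda$ be the rational longitude of $V$. The value of $h$ on the filling along a slope $\gamma$ is a fixed multiple of $|\gamma\cdot\lambda|$. Orient the slopes $\alpha$ and $\beta$ of $Y_0$ and $Y_1$ so that $\alpha\cdot\lambda$ and $\beta\cdot\lambda$ are positive. By additivity, the slope of $Y$ is $\gamma=\alpha+\beta$.

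There are cobordisms $Y_0\to Y$ and $Y_1\to Y$, each consisting of one $2$-handle. Up to a common sign, their intersection forms have the signs of
\[
(\alpha\cdot\gamma)(\alpha\cdot\lambda)(\gamma\cdot\lambda)\qquad\text{and}\qquad(\beta\cdot\gamma)(\beta\cdot\lambda)(\gamma\cdot\lambda).
\]
These are opposite, since $\alpha\cdot\gamma=-\beta\cdot\gamma$. Glue the negative definite cobordism to the $4$-manifold provided for its incoming end. This gives the required manifold for $Y$. The other cobordism, with its orientation reversed, does the same for $-Y$.

\smallskip
\textit{Case II: $h(Y_0)=0$ and $h(Y_1)>0$, or vice versa.} Then $Y_0$ contains a non-separating sphere. Surgery on the core of its filling torus gives a rational homology sphere, so this core generates $H_1(Y_0;\Q)$. It therefore meets the sphere with non-zero algebraic intersection number.

Take the $2$-handle cobordism $Y_1\to Y_0$, and attach a $3$-handle along the sphere. The two handles cancel in rational homology. So we obtain a rational homology cobordism from $Y_1$ to the manifold $Y'$ given by surgering $Y_0$ along the sphere. In the same way, $Y$ is rational homology cobordant to $Y'$, and hence to $Y_1$. It follows that $Y\in\cD(\cZ)$.

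\smallskip
\textit{Case III: $h(Y_0)=h(Y_1)=0$.} A class $\eta$ in the first homology of a closed $3$-manifold defines twisted coefficients $\F(T)_\eta$ for Heegaard Floer homology. Alishahi and Lipshitz \cite[Theorem 1.1]{AL} proved that $\widehat{HF}$ with these coefficients vanishes if and only if the manifold contains a sphere with non-zero intersection number with $\eta$.

Choose non-separating spheres in $Y_0$ and $Y_1$. Intersection with them gives two non-zero homomorphisms $H_1(V;\Z)\to\Z$. Choose $\eta$ outside both kernels. The twisted homologies of $Y_0$ and $Y_1$ then vanish. The surgery exact triangle \cite{OS05} holds with these coefficients, since $\eta$ is represented by a local system on the torus $\mathbb T_\alpha$ common to the three Heegaard diagrams. So the twisted homology of $Y$ vanishes, and $Y$ contains a non-separating sphere.
\end{proof}

\begin{proposition}\label{prop:closure}
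Let $\cS$ be a finite set of links with non-zero determinants, and let $\cZ$ be the set of their branched double covers. Then $\Sigma(L)\in\cD(\cZ)$ for every $L\in\langle\cS\rangle$.
\end{proposition}

\begin{proof}
The class $\cD(\cZ)$ contains $S^3$ and $\cZ$, by means of the ball and product cobordisms. The cover of a split link contains a non-separating sphere. Rule (1) of Definition \ref{def:closure} is handled by Lemma \ref{lem:triad}, where $V$ is the branched cover of the complement of a ball around the crossing. Boundary connected sums show that $\cD(\cZ)$ is closed under connected sum. It is also closed under orientation reversal, and under rational homology cobordism of rational homology spheres. This handles rules (2) and (3).
\end{proof}

\subsection{A lattice obstruction}

When $\cZ$ is empty, Donaldson's diagonalization theorem suffices. The lattice statements that we need are due to Lecuona--Lisca \cite{LL} and Issa--McCoy \cite{IM}; we include a short proof.

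\begin{lemma}\label{lem:chain}
Let $Q$ be the tridiagonal matrix with integers $b_1,\dots,b_n\ge2$ on the diagonal and $-1$ next to the diagonal. Put $s=(Q^{-1})_{11}$ and $q(y)=y^{T}Q^{-1}y$. If $y\in\Z^n$ and $y_1\ne0$, then $q(y)\ge s$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:osc}
q(z)\ge\max_j|\psi_j|\qquad\text{whenever } z\in\Z^n \text{ and } \psi=Q^{-1}z .
\end{equation}
Take a path on the vertices $1,\dots,n$, and join each vertex $j$ to one extra vertex by enough edges to give $j$ degree $b_j$. Extend $\psi$ by zero to the extra vertex. Then $q(z)$ is the sum of $|d\psi|^2$ over the edges of this connected graph. For $0<c<\max\psi$, the sum of $|d\psi|$ over the edges leaving $\{\psi>c\}$ is positive. It equals $\sum_{\psi_j>c}z_j$, so it is at least $1$. Integrating over $c$ gives $q(z)\ge\max\psi$. Applying this also to $-z$ proves (\ref{eq:osc}).

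Now assume that $y_1\ge1$, and put $z=y-(1,0,\dots,0)$ and $\psi=Q^{-1}z$. Then
\[
q(y)=q(z)+2\psi_1+s .
\]
If $\psi_1\ge0$, we are done. Otherwise $z_1\ge0$ forces $n\ge2$ and $\psi_2\le b_1\psi_1\le2\psi_1$. Then $q(z)\ge-2\psi_1$ by (\ref{eq:osc}).
\end{proof}

\begin{proposition}\label{prop:lattice}
If (\ref{eq:range}) holds, then $-Y(x,t,u)$ bounds no compact $4$-manifold with $b^+=0$.
\end{proposition}

\begin{proof}
Otherwise, glue such a manifold to the plumbing $P$. By Donaldson's theorem \cite{Do}, the intersection lattice of $P$, with its sign reversed, embeds in a standard diagonal lattice. The central vertex maps to a sum $e_1+e_2$ of two orthogonal unit vectors.

The first vertex of each leg pairs non-trivially with $e_1$ or $e_2$. So two legs, say the $i$th and $j$th, have first vertices pairing non-trivially with the same unit vector. By Lemma \ref{lem:chain}, the projections of this unit vector to the spans of these legs have squared lengths at least $s_i$ and $s_j$. The two spans are orthogonal, so $s_i+s_j\le1$. This contradicts (\ref{eq:pairs}).
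\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
The knot is homologically thin by Proposition \ref{prop:thin} and Lemma \ref{lem:universal}. Its parameters satisfy (\ref{eq:range}), because $x<2/p$ and $x\le3/8$. By Proposition \ref{prop:lattice}, its cover is not in $\cD(\emptyset)$. By Proposition \ref{prop:closure}, the knot is not in $\langle\emptyset\rangle$.

A Montesinos knot with three non-integral tangles is hyperbolic unless it is a $(3,4)$ or $(3,5)$ torus knot \cite{Oe,BoS}. Those knots have a tangle with denominator $2$, whereas all of our denominators are at least $3$.

Finally, take $p=3$, $x=3/8$, $t=1/3$ and $u=m/(3m-1)$ with $m\ge4$. By (\ref{eq:detfamily}), the determinant is $21m+1$. This is an odd prime for infinitely many $m$ by Dirichlet's theorem, and a link with odd determinant is a knot.
\end{proof}

\section{Instantons and infinite generation}\label{s:instantons}

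When $\cZ$ is non-empty, the definite manifold can no longer be closed up. Instead, we use instantons with too little energy to escape along the remaining ends.

The Chern--Simons invariant takes finitely many values in $\R/\Z$ on the flat $SU(2)$ connections over a closed $3$-manifold $Z$. Let $\tau(Z)\in(0,1]$ be the least positive number which is congruent, up to sign, to one of these values.

\begin{theorem}\label{thm:instanton}
Assume (\ref{eq:range}), and let $Z_1,\dots,Z_n$ be rational homology spheres. Suppose that
\[
\varepsilon<4/a_i\quad\text{for } i=1,2,3,\qquad\text{and}\qquad\varepsilon<4\tau(Z_j)\quad\text{for } j=1,\dots,n .
\]
Then there is no compact $4$-manifold $W$ with $b^+(W)=0$ and $\partial W=-Y(x,t,u)\sqcup Z_1\sqcup\dots\sqcup Z_n$.
\end{theorem}

We take the Fredholm theory and compactness theory for instantons on orbifolds and on manifolds with cylindrical ends from \cite{FS,Fu,HK}. Since $H_1(W;\Z)$ may have $2$-torsion, we use the determinant-one gauge group and count reducibles with signs, as in \cite{Do}.

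\begin{proof}
Suppose that $W$ exists. Surgery on loops makes $b_1(W)=0$ without changing the rational intersection form. Let $X$ be the orbifold $N\cup W$, with a cylindrical end attached along each $Z_j$. It is negative definite and has $b_1=0$.

Pull back to $N$ the line bundle over $S$ that defines it. The tautological section trivializes this pullback on $\partial N$, so it extends trivially to an orbifold line bundle $\Lambda\to X$. The class $e=c_1(\Lambda)$ is dual to the zero section $S$, and $e^2=-\varepsilon$.

Put $E=\Lambda\oplus\C$, and fix a connection on $\det E$ which is trivial on the ends. Let $\cM$ be the moduli space of projectively anti-self-dual connections on $E$ which have this determinant and are asymptotic to the trivial connection on each end, modulo determinant-one gauge transformations. The limits are non-degenerate, since $b_1(Z_j)=0$. The connections in $\cM$ have charge
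\[
\kappa=c_2(E)-\tfrac14c_1(E)^2=\varepsilon/4 .
\]

\smallskip
\textit{Step 1: the formal dimension is one.} A rational homology sphere end with trivial limit contributes to the index exactly as a punctured smooth point does. So the dimension is given by the Fintushel--Stern formula \cite{FS}, namely $-2e^2-3$ plus a local term for each singular point. Neumann and Zagier \cite{NZ} evaluated the local term at the $i$th point as $2s_i$. The dimension is therefore
\[
2\varepsilon-3+2(s_1+s_2+s_3)=1 .
\]

\smallskip
\textit{Step 2: $\cM$ is compact.} A sequence with no convergent subsequence must lose charge, either by bubbling or along an end. Bubbling costs at least $1$ at a smooth point, and at least $1/a_i$ at the $i$th singular point. A loss along the $j$th end costs at least $\tau(Z_j)$. By hypothesis, each of these numbers exceeds $\kappa$.

\smallskip
\textit{Step 3: the reducibles.} Since $\kappa>0$, a reducible connection has stabilizer $S^1$. It gives a splitting $E=\Lambda_1\oplus\Lambda_2$ into line bundles which are trivial on the ends. At each singular point, one summand has the isotropy character of $\Lambda$, and the other has trivial isotropy. Order the summands so that $\Lambda_2$ has non-trivial isotropy at no more than one of the three points.

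Let $c=c_1(\Lambda_2)\in H^2(X;\Q)$, and let $\nu=-c\cdot e=-\deg(\Lambda_2|_S)$. Write $c=(\nu/\varepsilon)e+c'$ with $c'\cdot e=0$. The equation $c\cdot(e-c)=c_2(E)=0$ becomes
\[
\nu\,(\nu/\varepsilon-1)=(c')^2\le0 .
\]
Hence $0\le\nu\le\varepsilon$.

If $\Lambda_2$ had non-trivial isotropy at the $i$th point, then $\nu\equiv1-s_i\pmod\Z$. This is impossible, because $\varepsilon<1-s_i<1$ by (\ref{eq:pairs}). So $\Lambda_2$ has trivial isotropy everywhere, and $\nu$ is an integer. It follows that $\nu=0$ and $c'=0$. Every reducible thus has the form
\begin{equation}\label{eq:red}
E=(\Lambda\otimes T^{-1})\oplus T,
\end{equation}
where $T$ is a torsion line bundle which is trivial near the singular points and on the ends. As $b_1=b^+=0$, each such splitting carries exactly one point of $\cM$. So there are finitely many reducibles, and taking $T$ trivial shows that there is at least one.

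\smallskip
\textit{Step 4: perturbation.} At a reducible, the deformation complex is the sum of a real part and a complex part. The real part has $H^0=\R$ and $H^1=H^2=0$. By Step 1, the complex part has complex index one. So $\cM$ is locally the quotient by $S^1$ of the zero set of an equivariant map $\C^{k+1}\to\C^k$. A small equivariant perturbation makes the derivative at the origin surjective. The local model is then the ray $\C/S^1$.

At all other points the stabilizer is $\pm1$, which acts trivially. Since $\cM$ is compact, a further small perturbation, supported away from the reducibles, achieves transversality. We obtain a compact $1$-manifold whose boundary is the set of reducibles.

\smallskip
\textit{Step 5: signs.} Fix an orientation of $H^0(X;\R)$. An ordered splitting of $E$ then orients the determinant line at the corresponding reducible, by means of the complex orientation on the complex part. Relative to this orientation, the ray $\C/S^1$ has the same direction at every reducible. It remains to compare these orientations.

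On a closed $4$-manifold, Donaldson \cite[\S3, in particular Proposition 3.25]{Do} proved that the determinant line is orientable over the space of connections modulo determinant-one gauge transformations. He also proved that the orientations defined by the splittings $\Lambda\oplus\C$ and (\ref{eq:red}) differ by $(-1)^{c_1(T)^2}$.

Both statements pass to $X$ by excision. Indeed, the value of a determinant-one gauge transformation at a singular point lies in a circle, and its limit on an end lies in $SU(2)$. These groups are connected. So the loops and paths of connections used to compare orientations may be taken to be constant near the singular points and on the ends. Replace neighborhoods of the singular points by their resolutions, and replace the ends by compact fillings. The bundle $\Lambda$ extends over the resulting closed manifold, and we extend $T$ trivially over the new pieces. Since the pieces are glued along rational homology spheres, $c_1(T)$ is still torsion. Thus $c_1(T)^2=0$, and the orientations agree.

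We have produced a compact oriented $1$-manifold with non-empty boundary, all of whose boundary points have the same sign. This is a contradiction.
\end{proof}

\begin{remark}
Step 3 uses the inequalities $t,u<x$. Reversing either of them gives the hypothesis of Lemma \ref{lem:QA}. So additional reducibles become numerically possible just where the usual recursion takes over.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The knot $K_p$ is $M(-x,t,u)$ with $x=3/(3p-1)$, $t=1/p$ and $u=4/(4p-1)$. The first assertion is a case of Theorem \ref{thm:open}.

The largest of the three denominators is $4p-1$. Since $t<x$, we have
\[
\varepsilon=t+u-x<u=\frac4{4p-1}.
\]
So $\varepsilon<4/a_i$ for each $i$. Let $\cZ$ be any finite set of rational homology spheres. For all large $p$, we have $1/(4p-1)\le\tau(Z)$ for every $Z\in\cZ$. The number $\tau$ does not depend on orientation, and Theorem \ref{thm:instanton} allows any number of ends. Therefore
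\begin{equation}\label{eq:notinD}
\Sigma(K_p)\notin\cD(\cZ)\qquad\text{for all sufficiently large } p.
\end{equation}
Now let $\cZ$ consist of the covers of the links in $\cS$, and apply Proposition \ref{prop:closure}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rp3}]
Let $\cZ$ be the set of covers of the finitely many initial links with $h\ne0$. By Lemma \ref{lem:triad}, every covered link produced by the recursion has its cover in $\cD(\cZ)$.

Let $J\subset\RP^3$ be the non-local alternating two-crossing knot, called $\Upsilon_2$ in \cite{BS}. It lifts to a $(2,4)$ torus link in $S^3$. Its two branched double covers $Z_+$ and $Z_-$ are thus covered by a lens space, so they are rational homology spheres.

Over $\F$, the reduced complex of $J\#K_p$ is the tensor product of the reduced complexes of $J$ and $K_p$. Since $K_p$ is thin, the knot $J\#K_p$ is Khovanov-thin. Its homology occupies both parities of $j$, so it is non-local. The rank of its homology grows with $p$, so these knots are distinct.

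The two covers of $J\#K_p$ are $Z_\pm\#\Sigma(K_p)$. Suppose that one of them lies in $\cD(\cZ)$. Attaching a $3$-handle along the connected sum sphere shows that $\Sigma(K_p)\in\cD(\cZ\cup\{Z_+,Z_-\})$. By (\ref{eq:notinD}), this happens for only finitely many $p$.
\end{proof}

\end{document}
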